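\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\lk}{lk}
\newcommand{\eps}{\varepsilon}
\newcommand{\cross}{\mathcal{P}^{\times}_d}

\begin{document}

\title{Lower Bounds for Buchsbaum* Complexes\\ without a Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sharp lower bound on the number of edges of a connected $(d-1)$-dimensional Buchsbaum* complex is proved that contains both Barnette's inequality $h_2\geq h_1$ and the inequality $2h_2\geq(d-1)h_1$ of Browder and Klee for balanced complexes. In particular, the latter is shown to hold whenever the graph of the complex has no clique on $d+1$ vertices. This yields a sharp Lower Bound Theorem for flag Buchsbaum* complexes and for flag doubly Cohen-Macaulay complexes. For $d\geq4$, the complexes without such cliques that attain equality are classified.
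\end{abstract}

\section{Introduction}

Let $\Delta$ be a $(d-1)$-dimensional simplicial complex with $n$ vertices, and let $f_i$ count its $i$-dimensional faces. A lower bound theorem determines how small the numbers $f_i$ can be when $d$ and $n$ are fixed and $\Delta$ ranges over a given class. Such theorems are usually stated in terms of the $h$-numbers, which are given by $\sum_j h_j\lambda^{d-j}=\sum_i f_{i-1}(\lambda-1)^{d-i}$.

A natural class for this problem is that of Buchsbaum* complexes, due to Athanasiadis and Welker \cite{AW}. It contains the doubly Cohen-Macaulay (2-CM) complexes as well as the closed orientable homology manifolds. For $d\geq3$, the inequality $h_2\geq h_1$ of Barnette \cite{Bar} and Kalai \cite{Kal} was extended from manifolds to 2-CM complexes by Nevo \cite{Nevo}, and to connected Buchsbaum* complexes in \cite{AW}.

Much more is true if $\Delta$ is \textit{balanced}, meaning that its graph is $d$-colorable. Building on the 2-CM case treated by Goff, Klee, and Novik \cite{GKN}, Browder and Klee (\cite{BK}, Theorems 4.1 and 4.2) prove that a connected, balanced Buchsbaum* complex with $d\geq 3$ satisfies
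\begin{equation}\label{blbt}
2h_2\geq(d-1)h_1,
\end{equation}
and that $d\cdot h_3\geq\binom d3h_1$ when $d\geq4$. Klee and Novik \cite{KN} prove (\ref{blbt}) for balanced normal pseudomanifolds and settle the case of equality there, and Oba \cite{Oba} proves it for balanced minimal cycles. Juhnke-Kubitzke and Murai \cite{JM} obtain its higher analogues for balanced polytopes. Juhnke-Kubitzke, Murai, Novik, and Sawaske \cite{JMNS} add a Betti number term to (\ref{blbt}) for balanced manifolds and Buchsbaum* complexes. All of these arguments depend on the coloring.

Less is known for \textit{flag} complexes, in which every clique is a face. For flag $\mathbb{F}_2$-homology spheres, Gal's conjecture was recently proved by Choi \cite{Choi} (see also \cite{AH}). It gives $f_1\geq(2d-3)n-2d(d-2)$, improving on the bound of Novik and Zheng \cite{NZ}. This inequality fails for flag 2-CM complexes when $d\geq4$, as the examples in Section \ref{bounds} show. For flag 2-CM and flag Buchsbaum* complexes, the only bound on $h_2$ in terms of $n$ that we have found in the literature is $h_2\geq h_1$; the bounds in \cite{Ath, AW} and \cite[Theorem 4.4]{BK} do not grow with $n$.

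Our goal is to remove the coloring from the theorem of Browder and Klee. Call a vertex \textit{light} if it lies in no clique on $d+1$ vertices. We show (Theorem \ref{main}) that \textit{every} connected Buchsbaum* complex with $d\geq3$ satisfies
$$h_2-h_1\geq\frac{d-3}{2}\cdot\#\{\text{light vertices outside }F\}$$
for each facet $F$. If all vertices are light, this is (\ref{blbt}). Thus chromatic number $d$ may be replaced by clique number $d$, a hypothesis that covers balanced and flag complexes at once. It cannot be relaxed to clique number $d+1$ when $d\geq4$, because of stacked spheres. The bounds of \cite{BK} on $h_3$ and on the $f$-numbers extend in the same way (Theorem \ref{higher}), and the bounds on $h_2$ and $h_3$ are attained by flag 2-CM complexes whenever $d$ divides $n\geq2d$. For clique number $d\geq4$ we also show that equality holds in (\ref{blbt}) only for complexes glued from cross-polytopes along facets (Theorem \ref{equality}).

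The proofs use neither rigidity nor face rings. They need only the connectivity of links, so they apply over every field, to doubly Buchsbaum complexes, and to normal pseudomanifolds.

Section 2 collects definitions and some facts about connectivity. In Section 3 we estimate the number of edges that meet a connected set of vertices (Theorem \ref{region}). The lower bounds and the case of equality are deduced in Section 4, and Section 5 describes what remains open.

\section{Notation and Definitions}

All complexes are finite. We write $V(\Delta)$ for the vertex set of $\Delta$, $\lk\sigma$ for the link of a face $\sigma$, and $\Delta-v$ for the complex of faces that do not contain the vertex $v$. A \textit{missing face} is a minimal nonface. If $\Delta$ is pure of dimension $d-1$, a \textit{ridge} is a face with $d-1$ vertices, and a \textit{gallery} is a sequence of facets in which consecutive members meet in a ridge. With $n=f_0(\Delta)$ we have
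\begin{equation}\label{hnums}
h_1=n-d,\qquad h_2=f_1-\binom d2-(d-1)(n-d).
\end{equation}

Terms from graph theory refer to the graph of $\Delta$, and a \textit{$k$-clique} is a set of $k$ pairwise adjacent vertices. For a set $X$ of vertices, $e_\Delta(X)$ is the number of edges with at least one end in $X$, and $N_\Delta(X)$ is the set of vertices outside $X$ that have a neighbor in $X$. We omit the subscript when it is $\Delta$. If $L$ is a subcomplex, the \textit{components of $X$ in $L$} are the vertex sets of the connected components of the graph that $L$ induces on $X\cap V(L)$. A set $S$ \textit{separates} $L$ if $V(L)\setminus S$ has at least two components in $L$.

Fix a field $\mathbf{k}$. A pure complex is \textit{Buchsbaum} if the links of its nonempty faces are Cohen-Macaulay over $\mathbf{k}$. A Cohen-Macaulay (respectively, Buchsbaum) complex $\Delta$ is \textit{2-CM} (respectively, \textit{doubly Buchsbaum}) if each $\Delta-v$ has the same property and the same dimension. A $(d-1)$-dimensional Buchsbaum complex is \textit{Buchsbaum*} if $\widetilde H_{d-1}(|\Delta|;\mathbf{k})$ surjects onto $H_{d-1}(|\Delta|,|\Delta|-p;\mathbf{k})$ for every point $p\in|\Delta|$. By \cite{AW}, 2-CM complexes are Buchsbaum*, and Buchsbaum* complexes are doubly Buchsbaum. We work in a still larger class.

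\begin{definition}
A pure complex of dimension $d-1\geq1$ is \textbf{doubly normal} if $\lk\sigma$ is connected for every face $\sigma$ with $|\sigma|\leq d-2$, including $\sigma=\emptyset$, and is a $2$-connected graph when $|\sigma|=d-2$.
\end{definition}

Here a $2$-connected graph has at least three vertices. If $\Delta$ is doubly normal, then so is $\lk\sigma$ for $|\sigma|\leq d-2$. Normal pseudomanifolds are doubly normal. So is a connected doubly Buchsbaum complex with $d\geq3$: for a nonempty face $\sigma$, both $\lk\sigma$ and each $(\lk\sigma)-v$ are Cohen-Macaulay of dimension $d-1-|\sigma|$, and hence connected when this dimension is positive.

\begin{lemma}\label{gallery}
In a doubly normal complex, every ridge lies in at least two facets, and any two facets are joined by a gallery. If neither facet contains the vertex $v$, the gallery can be chosen to avoid $v$.
\end{lemma}

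\begin{proof}
The first claim holds because a $2$-connected graph has minimum degree at least two. The second follows by induction on the dimension, since the complex is connected and the claim holds in each vertex link.

For the third, let $\mathcal F(\sigma)$ be the set of facets that contain $\sigma$ but not $v$. If $R$ is a facet of $\lk v$, then $\mathcal F(R)$ is nonempty and any two of its members meet in a ridge. If $R,R'$ are facets of $\lk v$ with $|R\cap R'|=d-2$, then $\mathcal F(R)$ and $\mathcal F(R')$ lie in $\mathcal F(R\cap R')$. This set is connected by galleries, as it corresponds to the edge set of the connected graph $\lk(R\cap R')-v$. A maximal stretch $R_1\cup v,\ldots,R_s\cup v$ of a gallery is entered from $\mathcal F(R_1)$ and left through $\mathcal F(R_s)$, so it can be bypassed.
\end{proof}

The next lemma is a form of the classical fact that the graph of a $(d-1)$-manifold is $d$-connected \cite{Bar}.

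\begin{lemma}\label{cut}
Let $\Delta$ be doubly normal of dimension $d-1$, and let $X$ be a nonempty set of vertices that is disjoint from some facet.
\begin{enumerate}
\item[\rm(a)] There are a ridge $R$ and facets $R\cup x$ and $R\cup w$ such that $x\in X$ and $R\cup w$ is disjoint from $X$.
\item[\rm(b)] $|N(X)|\geq d$. If equality holds, then every $(d-1)$-subset of $N(X)$ forms a facet with some vertex of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), follow a gallery from a facet disjoint from $X$ until it first meets $X$. For (b), note that $R\subseteq N(X)$. For each $r\in R$, choose a path from $x$ to $w$ in $\lk(R\setminus r)-r$, and let $z_r$ be its first vertex outside $X$. Then $z_r\in N(X)\setminus R$, and $(R\setminus r)\cup z_r$ forms a facet with the preceding vertex of the path. If $|N(X)|=d$, all the vertices $z_r$ coincide.
\end{proof}

\section{Edges Meeting a Region}

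Throughout this section, $\Delta$ is doubly normal of dimension $d-1\geq2$. A \textit{region} of $\Delta$ is a nonempty set of vertices that induces a connected graph and is disjoint from some facet. Fix a set $A$ of light vertices, and define the \textit{excess} of a region $X$ by
$$\eps_\Delta(X):=2e_\Delta(X)-2d|X|-(d-3)|X\cap A|-\bigl(|N_\Delta(X)|-d\bigr).$$
A light vertex of $\Delta$ that lies in $L=\lk v$ is light in $L$, since a $d$-clique of $L$ forms a $(d+1)$-clique with $v$. We define $\eps_L$ using the set $A\cap V(L)$, and with $d-1$ in place of $d$.

\begin{theorem}\label{region}
Let $X$ be a region of $\Delta$.
\begin{enumerate}
\item[\rm(a)] $\eps(X)\geq0$, and if $\eps(X)=0$, then $N(X)$ contains a $d$-clique.
\item[\rm(b)] Suppose $d\geq4$. Let $v$ be a vertex of a facet disjoint from $X$, and let $Y$ be a component of $X$ in $L=\lk v$. Then $Y$ is a region of $L$, and $\eps(X)\geq\eps_L(Y)$.
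\end{enumerate}
\end{theorem}

As in the proofs of Barnette and Kalai, we add one vertex star at a time. A vertex of $A$ must account for $3/2$ more edges in $\Delta$ than in $L$, and its edge to $v$ supplies only one. The missing half comes from the term $|N(X)|$. Once the vertex is removed from $X$, either it lies on a further edge that has not been counted, or it becomes a neighbor of what remains of $X$. We first treat dimension two.

\begin{lemma}\label{base}
If $d=3$, then $e(X)\geq3|X|+|N(X)|-3$ for every region $X$.
\end{lemma}

\begin{proof}
We induct on $|X|$. Choose $R$ and $x$ as in Lemma \ref{cut}(a), and let $B$ be the set of neighbors of $x$ outside $X$. The components $X_1,\ldots,X_k$ of $X\setminus x$ are regions, where possibly $k=0$. Each $X_i$ meets $\lk x$ and is disjoint from its facet $R$. By Lemma \ref{cut}(b) applied in $\lk x$, the set $N(X_i)$ contains two vertices of $B$. It also contains $x$. Hence $|N(X)|\leq|B|+\sum_i(|N(X_i)|-3)$, and
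$$e(X)=|B|+\sum_ie(X_i)\geq|B|+\sum_i\bigl(3|X_i|+|N(X_i)|-3\bigr)\geq3(|X|-1)+|N(X)|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{region}]
If $d=3$, then $\eps(X)\geq|N(X)|-3$ by Lemma \ref{base}, and (a) follows from Lemma \ref{cut}(b). Let $d\geq4$. We assume that the theorem holds in smaller dimensions, and for all regions of $\Delta$ smaller than $X$.

It is enough to prove (b). Indeed, take $R$ and $x$ from Lemma \ref{cut}(a), and apply (b) with $v\in R$ and $x\in Y$. This gives $\eps(X)\geq\eps_L(Y)\geq0$. If $\eps(X)=0$, then $N_L(Y)$ contains a $(d-1)$-clique, which together with $v$ is a $d$-clique in $N(X)$.

So let $v$, $L$, and $Y$ be as in (b). Clearly $Y$ is a region of $L$, and $Z:=N_L(Y)$ is disjoint from $X$. Let $X_1,\ldots,X_k$ be the components of $X\setminus Y$ in $\Delta$, where possibly $k=0$. Each is a region with a neighbor in $Y$. A face containing $v$ and a vertex of $Y$ lies in $\{v\}\cup Y\cup Z$, so
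\begin{equation}\label{avoid}
\text{a face containing $v$ and a vertex of $Y$ is disjoint from $X\setminus Y$.}
\end{equation}

\medskip\noindent\textit{Step 1: Counting edges.}
The edges meeting $X$ fall into four disjoint classes: those meeting some $X_i$, the edges of $L$ meeting $Y$, the $|Y|$ edges from $v$ to $Y$, and a remaining set $E$. Let $Y^\circ$ be the set of vertices of $Y\cap A$ that lie on no edge of $E$, and put
$$O:=N(Y)\setminus(X\cup Z\cup\{v\}),\qquad S_i:=N(X_i)\cap(Y\cup N(Y)).$$
Each vertex of $O$ lies on an edge of $E$, so
\begin{equation}\label{ends}
2|E|\geq|O|+|Y\cap A|-|Y^\circ|.
\end{equation}
A vertex of $N(X)$ lies in $\{v\}\cup Z\cup O$ if it has a neighbor in $Y$, and in some $N(X_i)\setminus S_i$ otherwise. Thus $|N(X)|\leq1+|Z|+|O|+\sum_i(|N(X_i)|-|S_i|)$, and
\begin{align*}
\eps(X)-\eps_L(Y)-\sum_i\eps(X_i)
&=2|E|-|Y\cap A|-|N(X)|+|Z|+1+\sum_i(|N(X_i)|-d)\\
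&\geq2|E|-|Y\cap A|-|O|+\sum_i(|S_i|-d).
\end{align*}
Writing $t_i:=|S_i|-d+\eps(X_i)$ and using (\ref{ends}), we obtain
\begin{equation}\label{reduce}
\eps(X)-\eps_L(Y)\geq\sum_it_i-|Y^\circ|.
\end{equation}
It remains to show that the right side is nonnegative.

\medskip\noindent\textit{Step 2: For every $i$ we have $|S_i\setminus v|\geq d$, and so $t_i\geq0$.}
Choose $y\in Y$ with a neighbor in $X_i$. By (\ref{avoid}), the nonempty set $X_i\cap V(\lk y)$ is disjoint from a facet of $\lk y$, and it is not adjacent to $v$ in $\lk y$. By Lemma \ref{cut}(b) it has at least $d-1$ neighbors in $\lk y$. These neighbors and $y$ lie in $S_i\setminus v$.

\medskip\noindent\textit{Step 3: If $X_i$ contains a neighbor of some $y\in Y^\circ$, then $\eps(X_i)\geq1$.}
Since $y$ lies on no edge of $E$,
\begin{equation}\label{cone}
\text{every neighbor of $y$ outside $X\setminus Y$ is equal or adjacent to $v$.}
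\end{equation}
Suppose $\eps(X_i)=0$, and let $P$ be a component of $X_i$ in $\lk y$. By (\ref{avoid}), part (b) applies to $X_i$ and $y$, so $\eps_{\lk y}(P)=0$. By part (a), $N_{\lk y}(P)$ contains a $(d-1)$-clique $Q$. A vertex of $Q$ that belonged to $X\setminus Y$ would lie in $X_i$, and hence in $P$; so $Q$ is disjoint from $X\setminus Y$. Also $v\notin Q$ by (\ref{avoid}). By (\ref{cone}), $Q\cup\{y,v\}$ is a $(d+1)$-clique. This is impossible, as $y$ is light.

\medskip\noindent\textit{Step 4: Clusters.}
Form a graph on the indices $i$ with $\eps(X_i)\geq1$ by joining $i$ and $j$ when $|S_i\cap S_j|\geq d-1$, and call its components \textit{clusters}. For a cluster $C$, let $S_C:=\bigcup_{i\in C}S_i$. If we list $C$ so that each index after the first is joined to an earlier one, we see that
\begin{equation}\label{cluster}
\sum_{i\in C}t_i\geq\sum_{i\in C}\bigl(|S_i|-(d-1)\bigr)\geq|S_C|-(d-1).
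\end{equation}

Fix $y\in Y^\circ$, and consider the facets of $\Delta$ that contain $y$ but not $v$. Each of them meets $X\setminus Y$, for otherwise it would form a $(d+1)$-clique with $v$ by (\ref{cone}). It therefore meets exactly one $X_i$, and $\eps(X_i)\geq1$ by Step 3. If two of these facets share a ridge and meet different sets $X_i$ and $X_j$, then the ridge is disjoint from $X\setminus Y$ and contains $y$, so it lies in $S_i\cap S_j$. By Lemma \ref{gallery} applied in $\lk y$, all the indices that arise belong to one cluster $C(y)$.

If $z$ is a neighbor of $y$ in $L$, take a facet containing $\{v,y,z\}$. Its ridge opposite $v$ lies in a second facet, which contains $y$ and $z$ but not $v$. Hence $C(y)$ exists, and $S_{C(y)}$ contains $y$ and all of its neighbors in $L$.

Let $Y_C:=\{y\in Y^\circ:C(y)=C\}$, and call $C$ \textit{active} if $Y_C\neq\emptyset$. For an active cluster, Lemma \ref{cut}(b) applied in $L$ gives
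\begin{equation}\label{active}
|S_C|\geq|Y_C|+|N_L(Y_C)|\geq|Y_C|+d-1.
\end{equation}
By (\ref{cluster}) and (\ref{active}), the active clusters contribute at least $|Y^\circ|$ to $\sum_it_i$. The other terms are nonnegative by Step 2, and (b) follows from (\ref{reduce}).
\end{proof}

\begin{corollary}\label{tight}
Suppose that equality holds in Theorem \ref{region}(b). Then
\begin{enumerate}
\item[\rm(a)] every edge of $\Delta$ between $Y$ and $N_L(Y)$ belongs to $L$;
\item[\rm(b)] every component of $X\setminus Y$ has excess at most $1$ and contains no neighbor of $v$; and
\item[\rm(c)] if $X\neq Y$ and $Y\cup N_L(Y)\neq V(L)$, then some vertex link of $\Delta$ is separated by $d-1$ vertices.
\end{enumerate}
\end{corollary}

\begin{proof}
Equality holds in (\ref{ends}), so no edge of $E$ has an end in $Z$. This is (a). If $i$ lies in an active cluster $C$, equality in (\ref{cluster}) and (\ref{active}) gives $\eps(X_i)=1$, $S_i\subseteq V(L)$, and $|N_L(Y_C)|=d-1$. For any other $i$ we have $t_i=0$, so that $\eps(X_i)=0$ and $|S_i|=d$. In both cases $v\notin S_i$, the second by Step 2. As $v\in N(Y)$, this proves (b). For (c), take any $i$. In the first case $N_L(Y_C)$ separates $L$. In the second, Step 2 produces exactly $d-1$ vertices of $\lk y$, and they separate $X_i\cap V(\lk y)$ from $v$.
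\end{proof}

\section{Lower Bounds}\label{bounds}

\begin{theorem}\label{main}
Let $\Delta$ be a doubly normal complex of dimension $d-1$ with $d\geq3$; for instance, a connected Buchsbaum* complex. Let $A$ be its set of light vertices. Then for every facet $F$,
$$h_2(\Delta)-h_1(\Delta)\geq\frac{d-3}{2}\,|A\setminus F|.$$
In particular, $2h_2(\Delta)\geq(d-1)h_1(\Delta)$ if $\Delta$ has no $(d+1)$-clique, and hence if $\Delta$ is flag or balanced.
\end{theorem}

\begin{proof}
Each component $X$ of $V(\Delta)\setminus F$ is a region, and $N(X)=F$ by Lemma \ref{cut}(b). Summing over these components and using (\ref{hnums}), we find
\begin{equation}\label{sum}
2(h_2-h_1)-(d-3)|A\setminus F|=\sum_X\eps(X).
\end{equation}
The right side is nonnegative by Theorem \ref{region}. If all vertices are light, then $|A\setminus F|=h_1$.
\end{proof}

From now on we take $A$ to be the set of all light vertices. For a $(d-1)$-dimensional complex, write
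$$\delta(\Delta):=2h_2-(d-1)h_1=2f_1-3(d-1)f_0+2d(d-1).$$
Bounds on the higher face numbers follow by summing over links, as in \cite{GKN, BK}.

\begin{theorem}\label{higher}
Let $\Delta$ be doubly normal of dimension $d-1\geq2$, with $n$ vertices and no $(d+1)$-clique, and let $s=n/d-1$. Then
$$f_{k-1}\geq\binom dk\bigl(1+(2^k-1)s\bigr)\quad(1\leq k\leq d-1),\qquad f_{d-1}\geq2+(2^d-2)s.$$
If $d\geq4$, then also $d\cdot h_3\geq\binom d3h_1$.
\end{theorem}

\begin{proof}
If $|\sigma|=k\leq d-3$, then $\lk\sigma$ has no $(d-k+1)$-clique, so $\delta(\lk\sigma)\geq0$. With $a_k:=f_{k-1}/\binom dk$ we have
$$\sum_{|\sigma|=k}\delta(\lk\sigma)=(d-k)(d-k-1)\binom dk(a_{k+2}-3a_{k+1}+2a_k).$$
Since $a_0=1$ and $a_1-a_0=s$, it follows that $a_{k+1}-a_k\geq2^ks$ for $k\leq d-2$. Moreover $a_d\geq2a_{d-1}$, because each ridge lies in at least two facets. This gives the bounds on the $f$-numbers. Finally, the identity $\sum_vh_{j-1}(\lk v)=jh_j+(d-j+1)h_{j-1}$, valid for all pure complexes \cite{Sw05}, gives $\sum_v\delta(\lk v)=6h_3-(d-1)(d-2)h_1$.
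\end{proof}

We now turn to sharpness. Suppose the vertex sets of two $(d-1)$-dimensional complexes meet precisely in a common facet. Their union, with this facet either kept or removed, will be called a \textit{facet sum}. By (\ref{hnums}), $h_1$ and $h_2$ are additive under facet sums. Let $\cross$ be the boundary complex of the $d$-dimensional cross-polytope, and let $\mathcal T_d$ be the smallest class that contains all copies of $\cross$ and is closed under facet sums. Then $\delta=0$ on $\mathcal T_d$.

Take $s$ copies of $\cross$. If the common facet is always removed, we obtain a stacked cross-polytopal sphere of \cite{GKN}, which attains every bound in Theorem \ref{higher}. If it is always kept, we obtain a complex with $h_j=s\binom dj$ for $1\leq j\leq d$. This complex is flag, since each clique lies in one summand. It is also 2-CM, because a union of two Cohen-Macaulay $(d-1)$-complexes along a simplex of dimension at least $d-2$ is Cohen-Macaulay, and this applies both before and after a vertex is deleted. Hence the bounds on $h_2$, $h_3$, and $f_1,\ldots,f_{d-2}$ are sharp for flag 2-CM complexes.

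The general inequality of Theorem \ref{main} is sharp as well. Start with any stacked sphere and one of its facets $F$, and form connected sums with $s$ copies of $\cross$ along facets other than $F$. The light vertices are the $ds$ new ones, and $h_2-h_1=sd(d-3)/2$.

The following theorem extends the characterization that Klee and Novik \cite{KN} give for balanced normal pseudomanifolds. It needs $d\geq4$, since every $2$-sphere has $\delta=0$.

\begin{theorem}\label{equality}
Let $\Delta$ be doubly normal of dimension $d-1$ with $d\geq4$ and no $(d+1)$-clique. Then $2h_2(\Delta)=(d-1)h_1(\Delta)$ if and only if $\Delta\in\mathcal T_d$.
\end{theorem}

\begin{proof}
Suppose $\delta(\Delta)=0$. Let $F$ be a facet, let $v\in F$, and put $L=\lk v$. By (\ref{sum}), every component $X$ of $V(\Delta)\setminus F$ has excess zero. Each component $Y$ of $V(L)\setminus F$ in $L$ lies in such an $X$, so $\eps_L(Y)=0$ and equality holds in Theorem \ref{region}(b). Hence $\delta(L)=0$.

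Furthermore, $\Delta$ has no missing face $\{v,a,b\}$. Otherwise we could choose $F\supseteq\{v,a\}$ and $Y\ni b$, and since $N_L(Y)=F\setminus v$, the edge $\{a,b\}$ would contradict Corollary \ref{tight}(a). A missing face with $d-1$ vertices would give a missing triangle in the link of any $d-4$ of them. That link is $3$-dimensional with $\delta=0$, so $\Delta$ has no missing face with $d-1$ vertices.

We proceed by induction on the number of vertices. Suppose first that a set $S$ of $d$ vertices separates $\Delta$, and let $X_1,\ldots,X_r$ be the components of its complement. By Lemma \ref{cut}(b), each $(d-1)$-subset of $S$ forms a facet with a vertex of each $X_i$. Let $\Delta_i$ be generated by $S$ and the facets meeting $X_i$.

We check that $\Delta_i$ is doubly normal. A face meeting $X_i$ has the same link in $\Delta_i$ as in $\Delta$. For $\sigma\subset S$ with $|\sigma|\leq d-2$, the link of $\sigma$ in $\Delta_i$ contains the simplex $S\setminus\sigma$ and at least one vertex of $X_i$. Each of its vertices in $X_i$ is joined to $S\setminus\sigma$ by a path in the link of $\sigma$ in $\Delta$, stopped on first reaching $S$, and this path lies in the link in $\Delta_i$. When $|\sigma|=d-2$, the path can be chosen to avoid any other prescribed vertex. So $\Delta_i$ is doubly normal, and it has no $(d+1)$-clique. Now $\Delta$ is an iterated facet sum of the $\Delta_i$, in which $S$ is kept except possibly at the last step. Thus $\delta(\Delta_i)=0$ for all $i$ by Theorem \ref{main}, and $\Delta\in\mathcal T_d$ by induction.

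Suppose next that no $d$ vertices separate $\Delta$. We claim that no link $L=\lk v$ is separated by a set $T$ of $d-1$ vertices. If it were, all proper subsets of $T$ would be faces of $L$ by Lemma \ref{cut}(b). As $T$ is not a missing face of $\Delta$, all proper subsets of $F:=T\cup v$ would be faces of $\Delta$. The complex $\Delta\cup\{F\}$ would then be doubly normal, and neither its graph nor the graph of the link of $v$ would differ from that in $\Delta$. Apply Corollary \ref{tight}(b) in this complex, with $X=V(\Delta)\setminus F$ and with $Y$ a component of $V(L)\setminus T$ in $L$. It says that $v$ has no neighbor in $X\setminus Y$, contrary to the choice of $T$.

Now let $x$ be any vertex. Choose facets $R\cup x$ and $R\cup u$ with $u\neq x$. Since there is no $(d+1)$-clique, $u$ and $x$ are not adjacent. Let $X$ be the component containing $x$ of the set of vertices neither equal nor adjacent to $u$. For a facet $F\ni u$, the set $V(\Delta)\setminus F$ is connected in $\Delta$, and $V(\lk u)\setminus F$ is connected in $\lk u$. Applying Corollary \ref{tight}(b) to this pair gives $\eps(X)\leq1$.

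Let $v\in N(X)$, and let $Y$ be a component of $X$ in $L=\lk v$. All vertices of $N(X)$ are adjacent to $u$. Therefore $v$ lies in a facet with $u$, which is disjoint from $X$, and $N_L(Y)$ contains no $(d-1)$-clique. Theorem \ref{region} now gives
$$1\leq\eps_L(Y)\leq\eps(X)\leq1.$$
Since $u\in V(L)\setminus(Y\cup N_L(Y))$, Corollary \ref{tight}(c) and the claim show that $X=Y$. Thus every vertex of $X$ is adjacent to every vertex of $N(X)$. As $N(X)$ contains a ridge, $X$ contains no edge, and so $X=\{x\}$. The equation $\eps(X)=1$ then says that $x$ has degree $2d-2$.

It follows that $f_1=(d-1)f_0$, and $\delta(\Delta)=0$ forces $f_0=2d$. So $\Delta$ has the graph of $\cross$ and is a subcomplex of it. Since each ridge of $\Delta$ lies in at least two facets, $\Delta=\cross$.
\end{proof}

\section{Concluding Remarks}

Two refinements of (\ref{blbt}) that are known in the presence of a coloring are not reached by our argument. The first inequality below holds for balanced Buchsbaum* complexes \cite{JMNS}, and the second for balanced polytopes \cite{JM}.

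\begin{question}
{\rm Let $\Delta$ be a connected Buchsbaum* complex of dimension $d-1\geq3$ with no $(d+1)$-clique. Must $\delta(\Delta)\geq4\binom d2\dim H_1(\Delta;\mathbf{k})$? If $\Delta$ is 2-CM, must $h_j/\binom dj\geq h_{j-1}/\binom d{j-1}$ for all $j\leq d/2$?}
\end{question}

We have only partial answers. For the first question one can use covering spaces, following Swartz \cite{Sw09} and Klee and Novik \cite{KN}. A connected $t$-sheeted cover of $\Delta$ is doubly normal and has no $(d+1)$-clique, so Theorem \ref{main} gives $\delta(\Delta)\geq4\binom d2(1-1/t)$. If $H_1(\Delta;\mathbb Q)\neq0$, such covers exist for all $t$, and hence $\delta(\Delta)\geq4\binom d2$.

The case $j=2$ of the second question is Theorem \ref{main}. In addition, a complex that is 2-CM in characteristic two satisfies $h_{d-j}\geq h_j$ for $j\leq d/2$ (\cite{APP}; see \cite[Corollary 1.4]{LS}). If such a complex has no $(d+1)$-clique, Theorems \ref{main} and \ref{higher} therefore give $d\cdot h_j\geq\binom djh_1$ whenever $1\leq\min(j,d-j)\leq3$. For $d\leq7$ this covers all $1\leq j\leq d-1$.

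\end{document}
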